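\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\SAMK}{\mathtt{SAMK}}
\newcommand{\TT}{\SAMK_e^{\lambda,\ac}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\NN}{\mathfrak{N}}
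\newcommand{\fA}{\mathfrak{A}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}

\title[A short proof of relative quantifier elimination]{A short proof of relative quantifier elimination for separable-algebraically maximal Kaplansky fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Soto Moreno showed that separable-algebraically maximal Kaplansky fields of equal characteristic and fixed imperfection degree resplendently eliminate field quantifiers, once an angular component and the parameterized $\lambda$-functions are in the language. We give a short and elementary proof of this theorem and of the embedding lemma behind it. Residual, ramified and immediate extensions are all handled by one argument, which rests on a criterion for a polynomial to have a rational root in an intersection of balls. We use no henselizations, no ramification or defect theory, and no uniqueness theorem for maximal immediate extensions. The embedding lemma is obtained without any saturation hypothesis on the field being embedded.
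\end{abstract}

\maketitle

\section{Introduction}

For many classes of henselian valued fields, quantifiers over the field can be traded for quantifiers over simpler sorts. The results closest to the subject of this note are:
\begin{itemize}
\item Pas' theorem for henselian fields of residue characteristic $0$ with an angular component, cf.~\cite{Pas}, and the versions without angular component of Basarab and Flenner, cf.~\cite{Bas,Fle};
\item Kuhlmann's theorem for algebraically maximal Kaplansky fields, cf.~\cite{Kuh94}, and its form with an angular component, due to Halevi and Hasson, cf.~\cite{HaHa};
\item Hong's theorem for separably closed valued fields with the parameterized $\lambda$-functions, cf.~\cite{Hong};
\item Soto Moreno's theorem for separable-algebraically maximal Kaplansky fields of equal characteristic, cf.~\cite{SM}.
\end{itemize}
The model theory of the last class goes back to Delon \cite{Del}. For the wider class of separably tame fields, Kuhlmann and Pal \cite{KP} and Anscombe \cite{Ans} proved embedding lemmas over more restricted base fields, by much deeper valuation theory.

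Our aim is a simpler proof of the two main theorems of \cite{SM}. The language $\LL$ and the theory $\TT$ are recalled in Section~\ref{sec:mt}.

\begin{theorem}[Embedding Lemma, cf.~Theorem~\ref{emb}]
Let $\MM,\NN\models\TT$, with $\NN$ being $|M|^+$-saturated, and let $\sigma$ and $\rho$ embed the residue field and the value group of $\MM$ into those of $\NN$. Every embedding into $N$ of a $\lambda$-closed subring of $M$ that respects the $\lambda$-functions and is compatible with $\sigma$ and $\rho$ extends to an $\LL$-embedding $\MM\to\NN$ inducing $\sigma$ and $\rho$.
\end{theorem}

\begin{theorem}[cf.~Proposition~\ref{qe} and Corollary~\ref{form}]
Field quantifiers can be eliminated in $\TT$, whatever extra structure is put on the residue field and on the value group.
\end{theorem}

In \cite{SM} the first theorem is proved, for $\aleph_0$-saturated $\MM$, in twelve steps. These deal in turn with henselizations, residue extensions, Artin--Schreier extensions, value group extensions and immediate extensions. They rely on Ostrowski's lemma, pseudo-Cauchy sequences, Kaplansky's uniqueness theorem and the theory of separably tame fields.

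Here there is a single extension step, carried out in the perfect hulls. To an element $a$ outside the current domain $K$ we attach the set of points that are closer to $a$ than every element of $K$ is. If no nonzero polynomial over $K$ has a root in this set, then $a$ can be sent to any point of a certain ball. Otherwise, a polynomial of least degree with such a root has a rational one on both sides, and we send one to the other. We then return from the perfect hulls by density and compactness. Besides Gauss's lemma and the existence of extensions of valuations, the only algebraic input is the classical Fact~\ref{maclane} on $p$-bases.

Several ingredients have known sources. Polynomials of least degree, and the role of additive polynomials, come from Kaplansky \cite{Kap}; Lemma~\ref{best} is a form of his Theorem~3. Cancellation in Taylor sums is Flenner's notion of collision \cite{Fle}. The approximation step in Lemma~\ref{root} is of the Newton--Hensel kind used for valued difference fields in \cite{AvdD,DO}; see \cite{Kuh18} for related results on roots in Kaplansky fields. Density in the perfect hull is known for all non-trivially valued separably tame fields \cite{Kuh16}. Combining density with separating transcendence bases and compactness is an idea found in \cite{KP}, and our Steps 3 and 4 closely parallel the treatment of separably closed valued fields by He and Hils \cite[Section~3]{HeHi}, which starts from quantifier elimination for algebraically closed valued fields. What we add is the uniform extension step, Lemma~\ref{step}, and its direct derivation from Lemma~\ref{root}.

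Section 2 contains the preliminaries. The Embedding Lemma is proved in Section 3, and quantifier elimination in Section 4. Section 5 records the Ax--Kochen--Ershov principles.

\section{Preliminaries}

All valued fields have equal characteristic, and $p$ denotes the characteristic exponent, so $p=1$ in characteristic $0$. We write $vF$, $Fv$ and $\OO_F$ for the value group, residue field and valuation ring of $(F,v)$, and we fix an extension of $v$ to $F^{\alg}$. A \emph{ball of $F$} is a set $\{x\in F:v(x-a)>\gamma\}$ with $a\in F$ and $\gamma\in vF$. An \emph{angular component} is a homomorphism $\ac:F^\times\to(Fv)^\times$ that agrees with the residue map on $\OO_F^\times$; we put $\ac(0)=0$.

\begin{definition}
A valued field $F$ is \emph{(separable-)algebraically maximal} if it has no proper immediate (separable-)algebraic extension. It is \emph{Kaplansky} if $vF$ is $p$-divisible and every nonzero additive polynomial $\sum_j\alpha_jX^{p^j}$ over $Fv$ maps $Fv$ onto itself. We abbreviate ``separable-algebraically maximal Kaplansky'' to $\SAMK$.
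\end{definition}

The residue field of a Kaplansky field is perfect. The condition on $Fv$ is often given in the equivalent form that, if $p>1$, no finite extension of $Fv$ has degree divisible by $p$. That form implies ours by averaging: if $g$ is additive and $g(\beta)=\alpha\in Fv$ with $\beta$ algebraic, then the mean of the conjugates of $\beta$ is a solution in $Fv$.

\subsection{Separability}

Let $M$ be a field with $p>1$. A family in $M$ is \emph{$p$-independent} if its monomials with all exponents less than $p$ are linearly independent over $M^p$. A \emph{$p$-basis} is a maximal such family, and its size, as an element of $\N\cup\{\infty\}$, is the \emph{Ershov degree} of $M$. If $c$ is $p$-independent, then $(c,t)$ is $p$-independent exactly when $t\notin M^p(c)$.

For $n\geq0$ and $m\in\N^n$, the \emph{parameterized $\lambda$-function} $\lambda_{n,m}$ is defined by
\begin{equation}\label{lam}
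t=\sum_{m\in\{0,\dots,p-1\}^n}\lambda_{n,m}(c,t)^p\,c^m
\qquad\text{for $p$-independent $c\in M^n$ and $t\in M^p(c)$,}
\end{equation}
and takes the value $0$ in all other cases. A subring is \emph{$\lambda$-closed} if it is closed under these functions. In characteristic $0$ the $\lambda$-functions are zero and all $p$-bases are empty, by convention.

\begin{fact}[Cf.~\cite{ML}, {\cite[VIII, \S\S4--5]{Lang}}, {\cite[\S26]{Mat}}]\label{maclane}
Let $E|K$ be a field extension with $p>1$, and let $C$ be a $p$-basis of $K$.
\begin{enumerate}[label=\arabic*.]
\item $E|K$ is separable if and only if $C$ is $p$-independent in $E$.
\item If $E|K$ is separable and finitely generated, and $C\sqcup X$ is a $p$-basis of $E$, then $X$ is a separating transcendence basis of $E|K$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lambda}
Let $M$ and $N$ be fields with $p>1$.
\begin{enumerate}[label=\arabic*.]
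\item Let $A\subseteq M$ be a $\lambda$-closed subring and $\iota:A\to N$ a ring embedding that commutes with the $\lambda$-functions. Then $K=\Frac A$ has a $p$-basis $C\subseteq A$ such that $C$ is $p$-independent in $M$ and $\iota C$ is $p$-independent in $N$.
\item An embedding $\iota:M\to N$ that maps a $p$-basis of $M$ to a $p$-independent set commutes with the $\lambda$-functions.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $C$ be maximal among the subsets of $A$ that are $p$-independent in $M$. Then $A\subseteq M^p(C)$, so $A\subseteq K^p(C)$ by \eqref{lam}, and $C$ is a $p$-basis of $K$. A nonempty $n$-tuple $c$ is $p$-independent if and only if $\lambda_{n,0}(c,1)=1$, so $\iota C$ is $p$-independent in $N$.

2. By Fact~\ref{maclane}, $N|\iota M$ is separable, so a tuple of $M$ is $p$-independent if and only if its image is. Hence $(c,t)$ satisfies the conditions in \eqref{lam} if and only if $(\iota c,\iota t)$ does. When it does, apply $\iota$ to the equation.
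\end{proof}

\subsection{Valuation Theory}

The \emph{Hasse derivatives} $f_i$ of a polynomial $f$ are given by $f(X+Y)=\sum_if_i(X)Y^i$. We say that a finite sum $\sum_i x_i$, whose terms are not all zero, \emph{cancels} if $v(\sum_i x_i)>\min_i v(x_i)$.

\begin{lemma}\label{taylor}
Let $F$ be a valued field, $f\in F[X]$ nonzero, and $a\neq d$ in $F$. The sum $f(a)=\sum_if_i(d)(a-d)^i$ cancels if and only if $f$ has a root $z\in F^{\alg}$ with $v(z-a)>v(a-d)$.
\end{lemma}

\begin{proof}
The terms of the sum are the coefficients of $f(d+(a-d)X)$. By Gauss's lemma their least value is additive on products of polynomials, and so is $v(f(a))$. Thus the sum cancels for $f$ if and only if it cancels for some linear factor $X-z$ of $f$. For that factor it reads $a-z=(d-z)+(a-d)$, which cancels exactly when $v(z-a)>v(a-d)$.
\end{proof}

Write $x\approx y$ if $v(x-y)>v(x)$. This is an equivalence relation on nonzero elements, compatible with products. In the presence of an angular component, it says that $x$ and $y$ have the same value and the same angular component.

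Call $B\subseteq F^{\alg}$ \emph{convex} if $z\in B$ whenever $x,y\in B$ and $v(z-x)\geq v(y-x)$. If $B$ is convex, then
\begin{equation}\label{const}
g(x)\approx g(y)\quad\text{for all $x,y\in B$ and all nonzero polynomials $g$ without roots in $B$.}
\end{equation}
Indeed, each root $z$ of $g$ satisfies $v(z-x)<v(y-x)$, that is, $x-z\approx y-z$. For a subfield $K$ of $F^{\alg}$ and $a\in F^{\alg}\setminus K$, put
\[
B(a/K)=\{x\in F^{\alg}: v(x-a)>v(a-d)\text{ for all }d\in K\}.
\]
This set is convex, contains $a$, and is disjoint from $K$.

\subsection{Kaplansky Theory}

We need three lemmas, and we prove them from the definitions.

\begin{lemma}\label{best}
If $F$ is algebraically maximal and $c\in F^{\alg}$, then $\{v(c-d):d\in F\}$ has a largest element (possibly $\infty$).
\end{lemma}

\begin{proof}
Suppose not. Then $c\notin F$. Take $c'\in B(c/F)$ of least degree over $F$. A nonzero element of $F(c')$ has the form $g(c')$ with $g\in F[X]$ and $\deg g<[F(c'):F]$. No root of $g$ lies in $B(c/F)$. As there is no largest element, some $d\in F$ therefore satisfies $v(c-d)>v(c-z)$ for every root $z$ of $g$. The convex set $\{x:v(x-c)\geq v(c-d)\}$ contains $c'$ and $d$ and no root of $g$, so $g(c')\approx g(d)\in F$ by \eqref{const}. Hence $F(c')|F$ is a proper immediate extension, a contradiction.
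\end{proof}

\begin{lemma}[Rational roots]\label{root}
Let $F$ be an algebraically maximal Kaplansky field, and let $B\subseteq F^{\alg}$ be a convex set that meets $F$. Suppose that a nonzero $f\in F[X]$ has a root in $B$, and that each $f_i$ with $i\geq1$ is either zero or without roots in $B$. Then $f$ has a root in $B\cap F$.
\end{lemma}

\begin{proof}
By Lemma~\ref{best} we can choose a root $c\in B$ of $f$ and an element $d\in F$ so that $\gamma=v(c-d)$ is as large as possible, over all such pairs. We must show that $\gamma=\infty$, so suppose otherwise. Any $a\in B\cap F$ has $v(c-a)\leq\gamma$, so by convexity $B$ contains
\[
B_0=\{x\in F^{\alg}:v(x-d)\geq\gamma\}.
\]
By the choice of $\gamma$, every root $z$ of $f$ then satisfies $v(z-d)\leq\gamma$. For any $t\in F^{\alg}$ with $v(t)=\gamma$, consider
\begin{equation}\label{h}
h(X)=\frac{f(d+tX)}{f(d)}=\prod_{z}\Big(1-\frac{tX}{z-d}\Big),
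\end{equation}
where $z$ runs through the roots of $f$ with multiplicity. Each factor has integral coefficients, and the factor for $z=c$ has nonconstant reduction. So the reduction $\bar h$ is nonconstant, and $\bar h(0)=1$.

Let $i\geq1$ with $f_i\neq0$. Then $h_i(X)=t^if_i(d+tX)/f(d)$ equals $h_i(0)$ times a product as in \eqref{h}, taken over the roots of $f_i$. These roots lie outside $B_0$, so every factor reduces to $1$. Thus $\bar h_i$ is constant for all $i\geq1$, and
\[
\bar h(X+Y)=\bar h(X)+\sum_{i\geq1}\bar h_i(0)Y^i=\bar h(X)+\bar h(Y)-1 .
\]
In other words, $\bar h-1$ is a nonzero additive polynomial.

In particular $q=\deg\bar h$ is a power of $p$. The coefficient $t^qf_q(d)/f(d)$ has value $0$, so $q\gamma\in vF$, and hence $\gamma\in vF$. We may therefore take $t\in F$. Then $h\in\OO_F[X]$, and since $F$ is Kaplansky there is $u\in\OO_F$ with $v(h(u))>0$. Some factor of \eqref{h} has positive value at $u$, which means that $z-d\approx tu$ for some root $z$ of $f$. This root lies in $B_0\subseteq B$, and $v(z-(d+tu))>\gamma$. This contradicts the choice of $\gamma$.
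\end{proof}

\begin{lemma}\label{hull}
Let $F$ be a non-trivially valued $\SAMK$ field with perfect hull $F'$. Then $F'|F$ is immediate, $F'$ is algebraically maximal and Kaplansky, and every ball of $F'$ meets $F$. Any angular component of $F$ extends to $F'$.
\end{lemma}

\begin{proof}
We may assume $p>1$. Since $vF$ is $p$-divisible and $Fv$ is perfect, $F'|F$ is immediate and $F'$ is Kaplansky. An angular component extends by $\ac(x^{1/p^k})=\ac(x)^{1/p^k}$. If $L|F'$ is immediate and algebraic, then the maximal separable subextension of $L|F$ is immediate, hence trivial. So $L=F'$, and $F'$ is algebraically maximal.

Let $z\in F'$ and $\gamma\in vF$. Choose a power $q>1$ of $p$ with $z^q\in F$, and $\varepsilon\in F^\times$ with $v(\varepsilon)>(q-1)\gamma$ and $v(\varepsilon z)>q\gamma$. The Hasse derivatives of positive order of $X^q-\varepsilon X-z^q$ are constant, so this polynomial has a root $x\in F'$, by Lemma~\ref{root} for $F'$ and $B=F^{\alg}$. It is a separable polynomial over $F$, so $x\in F$. The element $y=x-z$ satisfies $y^q=\varepsilon y+\varepsilon z$. If $v(y)\leq\gamma$, both terms on the right would have larger value than $y^q$. Hence $v(x-z)>\gamma$.
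\end{proof}

\subsection{Model Theory}\label{sec:mt}

We use the setting of \cite{SM}. The language $\LL=\LL(\LL_\kk,\LL_\GG)$ has three sorts. The field sort $\KK$ carries the language of rings and the symbols $\lambda_{n,m}$. The residue field sort $\kk$ carries an arbitrary expansion $\LL_\kk$ of the language of rings. The value group sort $\GG$ carries an arbitrary expansion $\LL_\GG$ of the language of ordered groups with $\infty$. The sorts are linked by symbols for $v$, $\ac$ and $\res$, where $\res(x)=\ac(x)$ if $v(x)=0$ and $\res(x)=0$ otherwise.

For $e\in\N\cup\{\infty\}$, the models of $\TT$ are the non-trivially valued $\SAMK$ fields with an angular component and their $\lambda$-functions, of Ershov degree $e$ if the characteristic is positive. This class is elementary by \cite[Theorem~2.4]{KP}. We write $M$, $\kk(M)$ and $\GG(M)$ for the sorts of a structure $\MM$.

\begin{remark}
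The symbols $\lambda_{n,m}$ are listed in \cite{SM} for $n\geq1$, although the axioms and the notion of $\lambda$-closedness there also cover $n=0$, the $p$-th root function. We include this symbol. Theorem~\ref{emb} holds either way, since the proof of Lemma~\ref{lambda}.1 uses commutation with $\lambda_{n,m}$ only for $n\geq1$. For quantifier elimination the symbol is necessary when $p>1$ and $e\geq1$. To see this, take $x\in M^p\setminus M^{p^2}$ with $v(x)>0$, and $x'\in M^{p^2}$ with $x'\approx x$. The functions with $n\geq1$ vanish on $M^p$, and $g(x)\approx g(x')$ for all nonzero $g\in\F_p[X]$. So without the $p$-th root function, no formula free of field quantifiers separates $x$ from $x'$. For $e=0$ the symbol is dispensable, because embeddings extend uniquely to perfect hulls.
\end{remark}

\section{The Embedding Lemma}

\begin{theorem}[Embedding Lemma]\label{emb}
Let $\MM,\NN\models\TT$, where $\NN$ is $|M|^+$-saturated. Let $\sigma:\kk(M)\to\kk(N)$ be an $\LL_\kk$-embedding and $\rho:\GG(M)\to\GG(N)$ an $\LL_\GG$-embedding. Let $A\subseteq M$ be a $\lambda$-closed subring, generating the substructure $\fA$, and let $\iota:A\to N$ be a ring embedding which, together with the restrictions of $\sigma$ and $\rho$, is an $\LL$-embedding $\fA\to\NN$. Then $\iota$ extends to a map $\widetilde\iota:M\to N$ such that $(\widetilde\iota,\sigma,\rho):\MM\to\NN$ is an $\LL$-embedding.
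\end{theorem}

We keep this notation throughout the section, and write $v$ for both valuations. Let $M'$ and $N'$ be the perfect hulls of $M$ and $N$, with the angular components given by Lemma~\ref{hull}. For $x\in M'$ and $y\in N'$, write
\[
x\sim y\quad\text{if}\quad v(y)=\rho(v(x))\ \text{ and }\ \ac(y)=\sigma(\ac(x)).
\]
This relation respects products and quotients. For $x\neq0$, the elements $y$ with $x\sim y$ form one $\approx$-class, which is a ball of $N'$. An embedding $j$ of a subfield of $M'$ into $N'$ is \emph{admissible} if $x\sim j(x)$ for all $x$ in its domain.

\begin{lemma}\label{sums}
Let $x_i\sim y_i$ for finitely many $i$, with the $x_i$ not all zero. Then $\sum x_i$ cancels if and only if $\sum y_i$ does. If they do not cancel, then $\sum x_i\sim\sum y_i$.
\end{lemma}

\begin{proof}
Let $I$ be the set of indices at which $v(x_i)$, equivalently $v(y_i)$, is least. Fix $k\in I$ and put $\alpha=\sum_{i\in I}\ac(x_i)$. The residue of $(\sum x_i)/x_k$ is $\alpha/\ac(x_k)$. So $\sum x_i$ cancels if $\alpha=0$, and otherwise has value $v(x_k)$ and angular component $\alpha$. The same holds for $\sum y_i$, with $\sigma(\alpha)$ and $y_k$ in place of $\alpha$ and $x_k$.
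\end{proof}

The next lemma is the only extension step we need. It makes no assumption on the subfield $K$.

\begin{lemma}\label{step}
Let $j:K\to N'$ be admissible and let $a\in M'\setminus K$. Then at least one of the following holds.
\begin{enumerate}[label=\arabic*.]
\item $j$ extends admissibly to a proper algebraic extension of $K$ in $M'$.
\item $a$ is transcendental over $K$, and there is a ball $U$ of $N$ such that, for every $b\in U$, the map $j$ extends admissibly to $K(a)$ by $a\mapsto b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We regard $K$ also as a subfield of $N'$, through $j$. For $d\in K$ let
\[
U_d=\{b\in N: a-d\sim b-d\}.
\]
This is the trace on $N$ of a ball of $N'$, so it is a ball of $N$ by Lemma~\ref{hull}. If $v(a-d')\geq v(a-d)$, then the sum $a-d=(a-d')+(d'-d)$ does not cancel, so $U_{d'}\subseteq U_d$ by Lemma~\ref{sums}. Thus the $U_d$ form a chain of at most $|M|$ balls. By saturation they have a common point and their radii have an upper bound in $vN$. Hence their intersection contains a ball $U$ of $N$.

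Let $b\in U$; note that $b\notin K$. Put $B=B(a/K)\subseteq M^{\alg}$ and $B^*=B(b/K)\subseteq N^{\alg}$.

\smallskip
\noindent\emph{Claim. A nonzero $g\in K[X]$ has a root in $B$ if and only if it has a root in $B^*$. If it has no such root, then $g(a)\sim g(b)$.}
\smallskip

For $d\in K$, corresponding terms of the sums
\[
g(a)=\sum_ig_i(d)(a-d)^i\qquad\text{and}\qquad g(b)=\sum_ig_i(d)(b-d)^i
\]
are related by $\sim$. Since $g$ has finitely many roots, it has none in $B$ if and only if there is a single $d\in K$ with $v(z-a)\leq v(a-d)$ for all roots $z$. By Lemma~\ref{taylor}, this says that the first sum does not cancel for some $d$. Likewise, $g$ has no root in $B^*$ if and only if the second sum does not cancel for some $d$. The claim now follows from Lemma~\ref{sums}.

\smallskip
\emph{Case 1: some nonzero polynomial over $K$ has a root in $B$.} Let $f$ be one of least degree. It is irreducible, and $\deg f\geq2$ because $B\cap K=\emptyset$. By the claim, $f$ has a root in $B^*$, and no nonzero polynomial over $K$ of smaller degree has a root in $B$ or in $B^*$. This applies in particular to the nonzero $f_i$ with $i\geq1$. As $a\in B\cap M'$ and $b\in B^*\cap N'$, Lemma~\ref{root} gives roots $a'\in B\cap M'$ and $b'\in B^*\cap N'$ of $f$. Extend $j$ to $K(a')$ by $a'\mapsto b'$. For nonzero $g\in K[X]$ with $\deg g<\deg f$, the claim and \eqref{const} give
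\[
g(a')\approx g(a)\sim g(b)\approx g(b').
\]
So the extension is admissible, and statement 1 holds.

\smallskip
\emph{Case 2: there is no such polynomial.} This condition does not depend on $b$. By the claim, $g(a)\sim g(b)$ for all nonzero $g\in K[X]$ and all $b\in U$, and these elements are nonzero because $a\in B$. So $a$ and $b$ are transcendental over $K$, and statement 2 holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{emb}]\leavevmode

\smallskip
\noindent\underline{Step 1}: \emph{$\iota$ extends admissibly to $K=\Frac A$.} This holds because $x\sim\iota x$ for $x\in A$ and $\sim$ respects quotients. By Lemma~\ref{lambda}.1, $K$ has a $p$-basis $C$ which is $p$-independent in $M$ and whose image $\iota C$ is $p$-independent in $N$. Complete it to a $p$-basis $C\sqcup D$ of $M$. In characteristic $0$, both $C$ and $D$ are empty.

\smallskip
\noindent\underline{Step 2}: \emph{Every admissible embedding extends admissibly to the relative algebraic closure of its domain in $M'$.} By Zorn's Lemma it has a maximal admissible extension to an algebraic extension $L\subseteq M'$ of its domain. Statement 1 of Lemma~\ref{step} fails for $L$, so every element of $M'\setminus L$ is transcendental over $L$.

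\smallskip
\noindent\underline{Step 3}: \emph{Let $E\subseteq M$ be finitely generated over $K$, and let $x_1,\dots,x_r\in D\cap E$ be distinct. Then $\iota$ has an admissible extension $j:E\to N$ such that $j(C\cup\{x_1,\dots,x_r\})$ is $p$-independent in $N$.}

The set $C\cup\{x_1,\dots,x_r\}$ is $p$-independent in $E$. By Fact~\ref{maclane}, we can therefore complete $x_1,\dots,x_r$ to a separating transcendence basis $x_1,\dots,x_n$ of $E|K$. (In characteristic $0$ we have $r=0$, and any transcendence basis will do.) Let $K_i$ be the relative algebraic closure of $K(x_1,\dots,x_i)$ in $M'$. We extend $\iota$ admissibly to $K_0,K_1,\dots,K_n$ in turn, so that each $b_i=j(x_i)$ lies in $N$ and
\begin{equation}\label{avoid}
b_i\notin P_i:=N^p(\iota C,b_1,\dots,b_{i-1})\qquad\text{for }1\leq i\leq r .
\end{equation}
Step 2 takes care of $K_0$. Suppose $j$ is defined on $K_{i-1}$. This field is relatively algebraically closed in $M'$ and does not contain $x_i$. So Lemma~\ref{step} lets us send $x_i$ to any element $b_i$ of some ball $U$ of $N$, and Step 2 then extends $j$ to $K_i$.

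To achieve \eqref{avoid} we need $U\not\subseteq P_i$ for $i\leq r$. First, $P_i\neq N$. If $e$ is finite, this is because $|C|+i-1<e$. If $e=\infty$, then $N\neq N^p(c)$ for every finite tuple $c$, and saturation gives an element outside $P_i$. Second, a proper subfield of $N$ contains no ball: a subfield containing a ball contains $s\OO_N$ for some $s\neq0$, hence $\OO_N$, hence $N$.

Finally, $E\subseteq K_n$, and $j(E)$ is separable algebraic over $(\iota K)(b_1,\dots,b_n)\subseteq N$. Since $j(E)\subseteq N'$ and $N'|N$ is purely inseparable, $j(E)\subseteq N$. The required $p$-independence follows from \eqref{avoid}.

\smallskip
\noindent\underline{Step 4}: \emph{$\iota$ extends to $M$.} Take a variable $y_x$ for each $x\in M$, and consider the set of formulas stating that
\begin{itemize}
\item $x\mapsto y_x$ is a ring homomorphism extending $\iota$;
\item $v(y_x)=\rho(v(x))$ and $\ac(y_x)=\sigma(\ac(x))$ for each $x\in M$;
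\item every finite subfamily of $(y_x)_{x\in C\cup D}$ is $p$-independent.
\end{itemize}
It involves at most $|M|$ variables and parameters, and it is finitely satisfiable in $\NN$ by Step 3. By saturation it is realized. A realization is an embedding $\widetilde\iota:M\to N$ extending $\iota$, for which $(\widetilde\iota,\sigma,\rho)$ commutes with $v$ and $\ac$, and hence with $\res$. It commutes with the $\lambda$-functions by Lemma~\ref{lambda}.2.
\end{proof}

\begin{remark}
One cannot replace Steps 3 and 4 by adjoining arbitrary elements of $M$ one at a time. If $N$ is imperfect, the ball $U$ contains elements that are not $p$-th powers, whereas $a$ may be a $p$-th power in $M$. The same point needs attention in Step 12 of the proof in \cite{SM}, where a transcendental element is sent to an arbitrary pseudo-limit.
\end{remark}

\section{Relative Quantifier Elimination}

The deduction from the Embedding Lemma is the standard one, as in \cite{SM}. Let $\LL^+$ be obtained from $\LL$ by adding a relation symbol for each $\LL_\kk$-formula and each $\LL_\GG$-formula. Let $T$ be $\TT$ together with the axioms defining these symbols. Since $\LL_\kk$ and $\LL_\GG$ are arbitrary, the following proposition is what is meant by \emph{resplendent} elimination of field quantifiers.

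\begin{proposition}\label{qe}
The $\LL^+$-theory $T$ eliminates quantifiers.
\end{proposition}

\begin{proof}
Let $\MM,\NN\models T$, with $\NN$ being $|M|^+$-saturated, and let $(\iota,\sigma_0,\rho_0):\fA\to\NN$ be an $\LL^+$-embedding of a substructure of $\MM$. By the usual test, it suffices to extend it to $\MM$. The maps $\sigma_0$ and $\rho_0$ are partial elementary maps for $\LL_\kk$ and $\LL_\GG$. By saturation they extend to elementary embeddings $\sigma:\kk(M)\to\kk(N)$ and $\rho:\GG(M)\to\GG(N)$. The field sort of $\fA$ is a $\lambda$-closed subring of $M$, so Theorem~\ref{emb} gives an $\LL$-embedding $(\widetilde\iota,\sigma,\rho):\MM\to\NN$ extending the given one. It is an $\LL^+$-embedding because $\sigma$ and $\rho$ are elementary.
\end{proof}

\begin{corollary}\label{form}
Let $x,y,z$ be tuples of variables of sorts $\KK,\kk,\GG$. Modulo $\TT$, every $\LL$-formula in $x,y,z$ is a boolean combination of formulas
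\[
t(x)=0,\qquad\theta\big(\ac(t_1(x)),\dots,\ac(t_n(x)),y\big),\qquad\psi\big(v(t_1(x)),\dots,v(t_n(x)),z\big),
\]
where $t,t_1,\dots,t_n$ are terms of the field sort, $\theta$ is an $\LL_\kk$-formula and $\psi$ is an $\LL_\GG$-formula.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{qe}, and remove each occurrence of $\res(t)$ by distinguishing the cases $v(t)=0$ and $v(t)\neq0$. The remaining atomic $\LL^+$-formulas have the listed forms.
\end{proof}

\section{Ax--Kochen--Ershov Principles}

We finish by recovering the four principles of \cite[Section~5]{SM}. The subscript $\exists$ restricts a relation to existential formulas.

\begin{corollary}
Let $\MM,\NN\models\TT$, and let $\diamond$ be one of $\equiv$, $\equiv_\exists$, $\preceq$, $\preceq_\exists$. In the last two cases assume $\MM\subseteq\NN$. Then $\MM\diamond\NN$ if and only if $\kk(M)\diamond\kk(N)$ in $\LL_\kk$ and $\GG(M)\diamond\GG(N)$ in $\LL_\GG$.
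\end{corollary}

\begin{proof}
Assume the conditions on the residue fields and value groups; the other direction is clear. The fields have the same characteristic. Their prime rings are $\lambda$-closed and trivially valued, and $\ac$ and the $\lambda$-functions act on them in the same way. The cases $\equiv$ and $\preceq$ now follow from Corollary~\ref{form}.

For the other two cases, let $\MM^*\succeq\MM$ be $|N|^+$-saturated. Then $\kk(N)$ and $\GG(N)$ embed into $\kk(M^*)$ and $\GG(M^*)$, and in the case $\preceq_\exists$ they do so over $\kk(M)$ and $\GG(M)$. In that case, Theorem~\ref{emb} with $A=M$ embeds $\NN$ into $\MM^*$ over $\MM$, so $\MM\preceq_\exists\NN$. In the case $\equiv_\exists$, Theorem~\ref{emb} with $A$ the prime ring embeds $\NN$ into $\MM^*$, and we conclude by symmetry.
\end{proof}

\begin{thebibliography}{HaHa19}

\bibitem[Ans25]{Ans} S.~Anscombe, \emph{On Lambda functions in henselian and separably tame valued fields}, arXiv:2505.07518.

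\bibitem[AvdD11]{AvdD} S.~Azgin and L.~van den Dries, \emph{Elementary theory of valued fields with a valuation-preserving automorphism}, J. Inst. Math. Jussieu 10 (2011), 1--35.

\bibitem[Bas91]{Bas} S.~A.~Basarab, \emph{Relative elimination of quantifiers for Henselian valued fields}, Ann. Pure Appl. Logic 53 (1991), 51--74.

\bibitem[Del82]{Del} F.~Delon, \emph{Quelques propri\'et\'es des corps valu\'es en th\'eorie des mod\`eles}, Th\`ese d'\'Etat, Universit\'e Paris VII, 1982.

\bibitem[DO15]{DO} S.~Durhan and G.~Onay, \emph{Quantifier elimination for valued fields equipped with an automorphism}, Selecta Math. 21 (2015), 1177--1201.

\bibitem[Fle11]{Fle} J.~Flenner, \emph{Relative decidability and definability in Henselian valued fields}, J. Symb. Logic 76 (2011), 1240--1260.

\bibitem[HaHa19]{HaHa} Y.~Halevi and A.~Hasson, \emph{Eliminating field quantifiers in strongly dependent Henselian fields}, Proc. Amer. Math. Soc. 147 (2019), 2213--2230.

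\bibitem[HeHi26]{HeHi} Z.~He and M.~Hils, \emph{On separable pairs of fields and beautiful pairs of separably closed valued fields}, arXiv:2610.18753.

\bibitem[Hon16]{Hong} J.~Hong, \emph{Separably closed valued fields: quantifier elimination}, J. Symb. Logic 81 (2016), 887--900.

\bibitem[Kap42]{Kap} I.~Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. 9 (1942), 303--321.

\bibitem[Kuh94]{Kuh94} F.-V.~Kuhlmann, \emph{Quantifier elimination for henselian fields relative to additive and multiplicative congruences}, Israel J. Math. 85 (1994), 277--306.

\bibitem[Kuh16]{Kuh16} F.-V.~Kuhlmann, \emph{The algebra and model theory of tame valued fields}, J. Reine Angew. Math. 719 (2016), 1--43.

\bibitem[Kuh18]{Kuh18} F.-V.~Kuhlmann, \emph{Subfields of algebraically maximal Kaplansky fields}, arXiv:1803.07792.

\bibitem[KP16]{KP} F.-V.~Kuhlmann and K.~Pal, \emph{The model theory of separably tame valued fields}, J. Algebra 447 (2016), 74--108.

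\bibitem[Lan02]{Lang} S.~Lang, \emph{Algebra}, revised third edition, Springer, 2002.

\bibitem[ML39]{ML} S.~Mac Lane, \emph{Modular fields. I. Separating transcendence bases}, Duke Math. J. 5 (1939), 372--393.

\bibitem[Mat86]{Mat} H.~Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem[Pas89]{Pas} J.~Pas, \emph{Uniform $p$-adic cell decomposition and local zeta functions}, J. Reine Angew. Math. 399 (1989), 137--172.

\bibitem[SM25]{SM} P.~A.~Soto Moreno, \emph{Relative quantifier elimination for separable-algebraically maximal Kaplansky fields}, arXiv:2505.07418.

\end{thebibliography}

\end{document}
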